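\documentclass[aps,prd,preprint,nofootinbib,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ms}{\Delta m_s^2}
\newcommand{\msol}{\Delta m_{\rm sol}^2}
\newcommand{\matm}{\Delta m_{\rm atm}^2}
\newcommand{\mbb}{m_{\beta\beta}}
\newcommand{\ev}{\,{\rm eV}}
\newcommand{\mev}{\,{\rm meV}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Constraining the 3+1 mass spectra and the absolute mass observables\\ to all orders in the active-sterile mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A light sterile neutrino allows four mass spectra, which can be tested through the cosmological mass sum $\Sigma$, the beta decay mass $m_\beta$ and the Majorana mass $\mbb$. The outcome depends on the sterile abundance, which is usually assumed, expanded in the mixing, or computed numerically on slices of the parameter space. We prove two lower bounds on it for the momentum-dependent four-flavor kinetic equation, with a relaxation-time collision term and no lepton asymmetry. Both hold to all orders in the three active-sterile angles and for any CP phases. The first covers all four spectra. The second shows that the small-angle Landau--Zener formula is a rigorous bound, for any collision rate, when the fourth state is the lightest. Let $\delta\ge10^{-4}\ev^2$ be the smallest splitting between the mostly sterile state and the others. In this framework, $\Delta N_{\rm eff}\le0.107$ implies $\sin^2\theta_{14}\le0.25\mev/\sqrt\delta$, and a limit more than a hundred times stronger if the sterile state is the lightest. Of twelve benchmark scenarios studied earlier, at most two satisfy this constraint, compared with seven allowed before. For best-fit oscillation parameters, inverted active ordering gives $\mbb\ge16.7\mev$, and $m_\beta\ge40\mev$ implies $\mbb>9\mev$ in every spectrum.
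\end{abstract}

\maketitle

\section{Introduction}

Oscillation data fix two neutrino mass-squared differences but leave the mass scale open. Three kinds of measurement address it. Tritium decay at \textit{KATRIN} gives $m_\beta<0.45\ev$ \cite{KATRIN}, and \textit{Project 8} aims at $40\mev$ \cite{P8}. Neutrinoless double beta decay ($0\nu\beta\beta$) measures $\mbb$ if neutrinos are Majorana particles. Cosmology gives $\Sigma<0.064\ev$ in $\Lambda$CDM and about $0.16\ev$ with evolving dark energy \cite{DESI}. It also limits extra radiation to $\Delta N_{\rm eff}<0.107$ at 95\% C.L. \cite{GH}.

Sterile neutrinos with splittings from $10^{-5}$ to $1\ev^2$ have been proposed in connection with solar, long-baseline and short-baseline data. Their effect on the mass observables was studied at the eV scale in \cite{GR,GZ}. Goswami, Pachhar and Pan \cite{GPP} treated all four 3+1 spectra at three values of the splitting. Seven of these twelve scenarios passed their tighter limit on $\Sigma$, and ten passed the looser one. Several of them shift $m_\beta$ and $\mbb$ far from the three-flavor predictions. The sterile abundance was fixed there by setting $N_{\rm eff}=3.11$, independently of the mixing. Later work has considered two sterile states \cite{G32}, a vanishing $\mbb$ \cite{Chambyal}, and laboratory limits on the sterile parameters \cite{JPS,YL}.

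In a standard thermal history, however, the mixing determines the abundance. Analytic formulas exist for small mixing \cite{EKT,DW,DV,Melchiorri}. For resonant production, Dolgov and Villante \cite{DV} showed that the damped equations reproduce the Landau--Zener formula at first order in its exponent, and then adopted that formula beyond this order. Numerically, Mirizzi \textit{et al.} \cite{Mirizzi} covered all four spectra with a single average momentum and $\theta_{34}=0$. Momentum-dependent solutions \cite{Gariazzo} were combined with $m_\beta$ and $\mbb$ in \cite{Hagstotz}, for a positive splitting. The recent analysis of \cite{Barbieri} also takes a positive splitting, with one sterile angle at a time and no CP phases. Such scans do not settle whether some combination of angles and phases can suppress production in a general spectrum.

In this paper, we answer that question for the kinetic equation in the relaxation-time approximation. We prove two inequalities which involve no expansion in the mixing, no momentum averaging, and no adiabatic or quasi-static approximation. For weak mixing with one flavor they reduce to the known formulas, with the same constants. To our knowledge, bounds of this kind have not been given before. They replace the three benchmarks of \cite{GPP} by a continuous range of splittings, with $\theta_{23}$, $\theta_{24}$, $\theta_{34}$ and all phases left free.

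Section II sets out the spectra and the notation. Section III derives the bounds and applies them to $\Sigma$, $m_\beta$, $\mbb$ and their correlations. Section IV summarizes the results and their limitations. The appendices contain one proof and the arithmetic behind the quoted limits.

\section{Neutrino Masses and Mixing}

\subsection{The standard framework}

The active states have normal ordering (NO), $m_1<m_2<m_3$, or inverted ordering (IO), $m_3<m_1<m_2$. For a direct comparison we use the best-fit values listed in \cite{GPP}. These are $\sin^2\theta_{12}=0.303$, $\sin^2\theta_{13}=0.0220$ and $\msol=7.41\times10^{-5}\ev^2$. The atmospheric splitting is $\matm=m_3^2-m_1^2=2.511\times10^{-3}\ev^2$ for NO and $\matm=m_2^2-m_3^2=2.498\times10^{-3}\ev^2$ for IO. The electron-flavor weights are
\begin{equation}
(w_1,w_2,w_3)=(c_{12}^2c_{13}^2,\ s_{12}^2c_{13}^2,\ s_{13}^2)=(0.6817,\ 0.2963,\ 0.0220),
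\end{equation}
where $c_{ij}=\cos\theta_{ij}$ and $s_{ij}=\sin\theta_{ij}$. The theorems below do not depend on these values.

\subsection{The 3+1 framework}

The flavor states $\ket\alpha$, $\alpha=e,\mu,\tau,s$, and the mass states $\ket i$ are related by an arbitrary unitary matrix $U_{\alpha i}=\langle\alpha|i\rangle$. Its first row has $|U_{e4}|^2=s_{14}^2$ and $|U_{ei}|^2=c_{14}^2w_i$. Following \cite{GPP}, we write SNO and SIO for positive and negative $\ms=m_4^2-m_1^2$. The four spectra are then SNO-NO, SNO-IO, SIO-NO and SIO-IO. The state $\nu_4$ is the lightest in SIO-NO, and also in SIO-IO when $|\ms|>\matm-\msol$.

We need the total active content of $\nu_4$ and two measures of its distance from the other states:
\begin{equation}
\vartheta^2=\sum_{\alpha=e,\mu,\tau}|U_{\alpha4}|^2,\qquad
\delta=\min_{i\le3}|m_i^2-m_4^2|,\qquad
\frac1{\Delta_e^2}=\sum_{i\le3}\frac{|U_{ei}|^2}{(m_i^2-m_4^2)^2}.
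\label{eq:defs}
\end{equation}
We assume $\delta>0$. Note that $\Delta_e\ge\delta$. The benchmarks of \cite{GPP} are listed in Table~\ref{tab:cases}.

\begin{table}[h]
\caption{Benchmarks of Ref.~\cite{GPP}. Each is combined with the four spectra.}
\label{tab:cases}
\begin{tabular}{|c|c|c|c|}
\hline
 & Case I & Case II & Case III\\ \hline
$|\ms|$ (eV$^2$) & $10^{-4}$ & $10^{-2}$ & $1.3$\\ \hline
$s_{14}^2$ & $0.1:0.2$ & $5\times10^{-4}:5\times10^{-3}$ & $10^{-3}:10^{-2}$\\ \hline
\end{tabular}
\end{table}

\section{Neutrino mass variables}

\subsection{Bound from cosmology}

\subsubsection{The kinetic equation}

At fixed $p/T$, the density matrix of neutrinos with momentum $p$ is taken to obey
\begin{equation}
\frac{d\rho}{dt}=-i\left[\frac{M^2}{2p}-G_F^2pT^4B,\ \rho\right]-\frac12G_F^2pT^4\{C,\ \rho-f_0\}.
\label{eq:qke}
\end{equation}
Here $M^2=\sum_im_i^2\ket i\bra i$ and $f_0=(e^{p/T}+1)^{-1}$. In the flavor basis, the thermal potential \cite{NR} and the collision rate \cite{DV} are
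\begin{align}
B&={\rm diag}(b_e,b_\mu,b_\tau,0), & b_e&=80.0, & b_\mu=b_\tau&=22.4,\nonumber\\
C&={\rm diag}(g_e,g_\mu,g_\tau,0), & g_e&=1.13, & g_\mu=g_\tau&=0.79.
\end{align}
At $T\to\infty$ we set $\rho=f_0P_a$, where $P_a$ projects on the active flavors. The expansion is given by $\dot T=-hT^3$, with $h=4.458\times10^{-22}\,{\rm MeV}^{-1}$ for $g_*=10.75$.

Equation~(\ref{eq:qke}) assumes radiation domination, no lepton asymmetry, equilibrium potentials and a collision term of relaxation form. Production takes place near $T\simeq13\,{\rm MeV}\,(\delta/{\rm eV}^2)^{1/6}$, where $g_*$ is nearly constant for the splittings considered here. Our theorems are exact statements about Eq.~(\ref{eq:qke}). We return to the accuracy of the equation itself in Sec.~\ref{sec:valid}.

Define
\begin{equation}
x=\sqrt2\,G_FpT^2,\quad m_*=\frac{3\sqrt2\,h}{G_F}=0.1622\mev,\quad A=M^2-m_4^2,\quad K=B+\frac i2C .
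\end{equation}
Then $2p\,d/dt=-m_*x^2\,d/dx$. With a prime for $d/dx$, the matrix of unoccupied states, $D=1-\rho/f_0$, satisfies
\begin{equation}
-im_*x^2D'=(A-x^2K)D-D(A-x^2K^\dagger).
\end{equation}
Its initial value $\ket s\bra s$ has rank one. Hence $D=\psi\psi^\dagger$, where
\begin{equation}
-im_*x^2\psi'=(A-x^2K)\psi,\qquad \psi(x=\infty)=\ket s .
\label{eq:psi}
\end{equation}
The solution is constructed in Eq.~(\ref{eq:volterra}) below. A non-Hermitian Hamiltonian was used for two-flavor production in \cite{AC}.

The momentum has dropped out of Eq.~(\ref{eq:psi}), as it does for small mixing \cite{EKT,DW}. The state $\nu_i$ therefore ends with the distribution $n_if_0$, where $n_i=1-|\psi_i|^2$ at $x\to0$ and $\psi_i=\langle i|\psi\rangle$. Since $(\|\psi\|^2)'=\psi^\dagger C\psi/m_*$, the extra radiation is
\begin{equation}
\Delta N=\sum_in_i-3=1-\|\psi\|^2_{x\to0}=\frac1{m_*}\int_0^\infty\psi^\dagger C\psi\,dx .
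\label{eq:dN}
\end{equation}
In particular, $n_4\ge\Delta N$. If $\mu_1\le\dots\le\mu_4$ are the ordered masses, the cosmological mass sum obeys
\begin{equation}
\Sigma=\sum_in_im_i\ \ge\ \mu_1+\mu_2+\mu_3+\Delta N\,\mu_4 ,
\label{eq:Sigma}
\end{equation}
because $\sum_i(1-n_i)m_i\le(1-\Delta N)\mu_4$.

Antineutrinos obey the same equations with $U\to U^*$. Our inequalities contain only $|U_{\alpha i}|$, so they hold for both. A lower bound then applies to the average of the two abundances. An observed upper limit on the average applies to at least one of them, which is all that we use.

Two mass scales will appear. With $k=|b_e+ig_e/2|$, they are
\begin{equation}
m_{\rm nr}=\frac{4m_*\sqrt k}{\pi g_e}=1.634\mev,\qquad
m_{\rm res}=\frac{m_*}{\pi\sqrt{b_e}}=5.77\times10^{-3}\mev .
\end{equation}

\subsubsection{All four spectra}

\noindent\textbf{Theorem 1.} \textit{Let $L=-\ln(1-\Delta N)$ and $\lambda=g_e/g_\mu$. For any $0<\Delta\le\Delta_e$, put}
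\begin{equation}
\epsilon^2=\frac{m_{\rm nr}L}{\sqrt\Delta},\qquad \Phi=\arcsin\vartheta+\arcsin(\sqrt\lambda\,\epsilon).
\end{equation}
\textit{If $\sqrt\lambda\,\epsilon\le1$ and $\Phi\le\pi/2$, then}
\begin{equation}
s_{14}\cos^2\Phi\ \le\ \epsilon\sqrt{1+\vartheta^2/8}+0.002\,\epsilon^2+\frac{m_{\rm res}}{\sqrt\Delta}.
\label{eq:T1}
\end{equation}
\textit{If $\Delta\le\delta$, the inequality also holds with $s_{14}$ replaced by $\vartheta/\sqrt\lambda$.}

\medskip\noindent\textit{Proof.} The idea is to express the mixing through the active components of $\psi$, whose integral is fixed by Eq.~(\ref{eq:dN}). Let $\phi=\psi/\|\psi\|$ and $F=\phi^\dagger C\phi$. Then
\begin{equation}
-im_*x^2\phi'=\left(A-x^2K+\tfrac i2x^2F\right)\phi,\qquad \int_0^\infty F\,dx=m_*L .
\label{eq:phi}
\end{equation}
Introduce $R=\sum_{i\le3}\ket i\bra i/(m_i^2-m_4^2)$. It satisfies $RA=1-\ket4\bra4$ and $\|R\ket e\|=1/\Delta_e\le1/\Delta$. Put $z=\bra eR\ket\phi$. Differentiating $z\phi_4^*$ with Eq.~(\ref{eq:phi}) and using $\bra4A=0$ gives the identity
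\begin{equation}
U_{e4}|\phi_4|^2=\phi_4^*\bra e(1-x^2RK)\ket\phi+x^2z\bra4K\ket\phi^*+ix^2Fz\phi_4^*+im_*x^2(z\phi_4^*)' .
\label{eq:id}
\end{equation}
Set $\xi=x\sqrt{k/\Delta}$, so that $\int_0^\infty F\,d\xi=\frac\pi4g_e\epsilon^2$. We average Eq.~(\ref{eq:id}) with the normalized weight
\begin{equation}
\overline X=\frac4\pi\int_0^\infty\frac{X\,d\xi}{(1+\xi^2)^2}
\end{equation}
and bound each part.

\begin{itemize}
\item \textit{First two terms.} The ratio $|K_{\alpha\alpha}|^2/g_\alpha$ is largest for $\alpha=e$. Hence $\|K\phi\|\le k\sqrt{F/g_e}$ and $|\bra4K\ket\phi|\le\vartheta k\sqrt{F/g_e}$. Also $|\phi_e|\le\sqrt{F/g_e}$, and $|z|\le\sqrt{1-|\phi_4|^2}/\Delta$ because $R\ket4=0$. The two terms are together at most
\begin{equation}
\sqrt{\frac F{g_e}}\left[(1+\xi^2)|\phi_4|+\vartheta\xi^2\sqrt{1-|\phi_4|^2}\right]
\le\sqrt{\frac F{g_e}}\sqrt{(1+\xi^2)^2+\vartheta^2\xi^4}.
\end{equation}
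We have $\int_0^\infty\xi^4(1+\xi^2)^{-4}d\xi=\pi/32$. The Cauchy--Schwarz inequality then bounds the average by $\epsilon\sqrt{1+\vartheta^2/8}$.

\item \textit{Third term.} We have $|z\phi_4^*|\le1/(2\Delta)$ and $\xi^2/(1+\xi^2)^2\le1/4$. The average is at most $g_e\epsilon^2/(8k)\le0.002\,\epsilon^2$.

\item \textit{Fourth term.} The function $\xi^2/(1+\xi^2)^2$ vanishes at both ends and has total variation $1/2$. Integration by parts bounds the average by
\begin{equation}
\frac4\pi\,m_*\sqrt{\frac\Delta k}\cdot\frac12\cdot\frac1{2\Delta}\le\frac{m_{\rm res}}{\sqrt\Delta}.
\end{equation}

\item \textit{Left side.} Let $a=\|P_a\phi\|^2\le F/g_\mu$, so that $\overline a\le\lambda\epsilon^2$. Splitting $\phi_4$ into its sterile and active parts gives $\sqrt{1-\vartheta^2}\sqrt{1-a}\le|\phi_4|+\vartheta\sqrt a$. The triangle inequality for the root mean square yields
\begin{equation}
\Big(\,\overline{|\phi_4|^2}\,\Big)^{1/2}\ge\sqrt{1-\vartheta^2}\sqrt{1-\overline a}-\vartheta\sqrt{\overline a}\ \ge\ \cos\Phi .
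\end{equation}
\end{itemize}
These estimates give Eq.~(\ref{eq:T1}). For the last statement, replace $\ket e$ by the unit vector $\ket w=P_a\ket4/\vartheta$. Then $\langle w|4\rangle=\vartheta$, $\|R\ket w\|\le1/\delta$ and $|\langle w|\phi\rangle|\le\sqrt{\lambda F/g_e}$. The right side grows by at most a factor $\sqrt\lambda$. \hfill$\square$

\medskip
For a heavy $\nu_4$ with weak mixing, Eq.~(\ref{eq:T1}) becomes $L\gtrsim s_{14}^2\sqrt{\ms}/m_{\rm nr}$. The usual quasi-static treatment of $\nu_e$--$\nu_s$ mixing \cite{DV} has $F=g_es_{14}^2/(1+\xi^2)^2$ and gives equality. Allowing for the other angles and phases therefore costs nothing in the leading constant.

\subsubsection{Spectra in which $\nu_4$ is the lightest state}

Here the sterile level crosses all three active levels while they are mixed and damped. The crossings need not be treated separately.

\medskip\noindent\textbf{Theorem 2.} \textit{If $\nu_4$ is the lightest state, then for every $U$ and all $g_\alpha\ge0$,}
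\begin{equation}
n_4\ \ge\ 1-e^{-I},\qquad I=\frac{\pi\sqrt\delta}{m_*}\sum_{\alpha=e,\mu,\tau}\sqrt{b_\alpha}\,|U_{\alpha4}|^2 .
\label{eq:T2}
\end{equation}

\noindent\textit{Proof.} Regard $\psi$ as a function of $u=1/x$. Equation~(\ref{eq:psi}) reads $im_*\,d\psi/du=(A-K/u^2)\psi$, with $\psi=\ket s$ at $u=0$. Since $K\ket s=0$, its integral form is
\begin{equation}
\psi(u)=\ket s-\frac{iu}{m_*}\int_0^1\exp\left[\frac{iK(1-t)}{m_*tu}\right]A\,\psi(tu)\,dt .
\label{eq:volterra}
\end{equation}
We continue this to the quadrant $u=re^{-i\chi}$, $0\le\chi\le\pi/2$. There the diagonal matrix $iK/u$ has real part $-(B\sin\chi+\frac12C\cos\chi)/r\le0$, so the exponential has norm at most one. The $n$th term of the iterated series is bounded by $(\|A\|r/m_*)^n/n!$. The series thus defines a solution which is continuous on the closed quadrant and analytic inside it. Along each ray,
\begin{equation}
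\frac{d\|\psi\|^2}{dr}=-\frac2{m_*}\,\psi^\dagger\left[\sin\chi\left(A+\frac B{r^2}\right)+\cos\chi\,\frac C{2r^2}\right]\psi .
\label{eq:ray}
\end{equation}
Because $\nu_4$ is the lightest state, $A\ge\delta(1-\ket4\bra4)\ge0$. Hence $\|\psi\|\le1$ throughout the quadrant.

Next, $\bra4A=0$ gives $|d\psi_4/du|\le\|K\|/(m_*r^2)$. Integrating along the quarter circle of radius $r$,
\begin{equation}
|\psi_4(r)-\psi_4(-ir)|\le\frac{\pi\|K\|}{2m_*r}\ \longrightarrow\ 0\qquad(r\to\infty).
\label{eq:arc}
\end{equation}
The physical amplitude can therefore be evaluated on the imaginary axis, where $C$ drops out of Eq.~(\ref{eq:ray}).

It remains to bound $A+B/r^2$ from below. Put $\beta=B/(\delta r^2)$ and $\ell=\bra4\beta(1+\beta)^{-1}\ket4$. By the Cauchy--Schwarz inequality,
\begin{equation}
\ket4\bra4\le\bra4(1+\beta)^{-1}\ket4\,(1+\beta)=(1-\ell)(1+\beta).
\end{equation}
It follows that
\begin{equation}
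A+\frac B{r^2}\ \ge\ \delta\,(1+\beta-\ket4\bra4)\ \ge\ \delta\,\ell=\sum_\alpha|U_{\alpha4}|^2\frac{\delta\,b_\alpha}{b_\alpha+\delta r^2}.
\end{equation}
The integral of the right side over $0<r<\infty$ is $m_*I/2$. Equation~(\ref{eq:ray}) at $\chi=\pi/2$ gives $\lim_{r\to\infty}\|\psi(-ir)\|^2\le e^{-I}$. By Eq.~(\ref{eq:arc}), $1-n_4\le e^{-I}$. \hfill$\square$

\medskip
For small mixing with one flavor, $I=A_\alpha\sin^22\theta\,\sqrt{\delta/{\rm eV}^2}$, with $A_e=4.3\times10^4$ and $A_{\mu,\tau}=2.3\times10^4$. These are the Landau--Zener coefficients of \cite{DV} ($4.4\times10^4$ and $2.3\times10^4$, with slightly different potentials). Theorem 2 shows that large angles, damping and interference between crossings can never reduce the production below this value.

Continuation to complex time is a standard tool for level crossings; see \cite{Shytov} for several levels with a linear sweep. For two levels with a linear sweep, independence of the decay rate was found in \cite{AS}. What is specific here is that the thermal evolution becomes a contraction in imaginary time, which turns the continuation into an inequality.

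A large $n_4$ could in principle arise at the expense of $\nu_{1,2,3}$, with little extra radiation. The following lemma, proved in Appendix~\ref{app:lemma}, limits this possibility.

\medskip\noindent\textbf{Lemma.} \textit{Let $\delta>b_em_*^2$, $\omega=-\frac12\ln(1-b_em_*^2/\delta)$ and $q=\Delta N/g_\mu$. If $\Delta N+q\le1$, then in any spectrum}
\begin{equation}
\sqrt{1-n_4}\ \ge\ \sqrt{(1-\vartheta^2)(1-\Delta N-q)}-\vartheta\sqrt q-2\omega-\tfrac12(\vartheta+\omega)\sqrt{g_e\Delta N}.
\label{eq:lemma}
\end{equation}

\subsubsection{Limits on the mixing and status of the spectra}

We now impose
\begin{equation}
\Delta N\le0.107,\qquad \vartheta^2\le\tfrac12,\qquad \delta\ge10^{-4}\ev^2,\qquad |\ms|\le2\ev^2 .
\label{eq:domain}
\end{equation}
The first condition is the limit of \cite{GH}.\footnote{That limit was derived for relics which are relativistic at recombination. For $m_4>0.95\ev$, the same value follows from Eq.~(\ref{eq:Sigma}) and $\Sigma\le0.16\ev$. For $m_4$ between about $0.3$ and $0.95\ev$ we adopt it as a reference value. The theorems can be used with any other limit.} The second says only that $\nu_4$ is mostly sterile. As shown in Appendix~\ref{app:numbers}, Theorem 1 then gives, for all four spectra,
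\begin{equation}
\boxed{\ s_{14}^2\le\frac{0.25\mev}{\sqrt{\Delta_e}}\le\frac{0.25\mev}{\sqrt\delta}\le0.025\ }
\label{eq:main1}
\end{equation}
If $\nu_4$ is the lightest state, Theorem 2 and the lemma give
\begin{equation}
\boxed{\ s_{14}^2+0.529\left(|U_{\mu4}|^2+|U_{\tau4}|^2\right)\le\frac{2.2\times10^{-3}\mev}{\sqrt\delta}\ }
\label{eq:main2}
\end{equation}
Both hold for every value of the remaining angles and phases.

Table~\ref{tab:status} applies the theorems directly to the benchmarks. This includes the SNO spectra of Case I, which have $\delta=2.6\times10^{-5}\ev^2$ and lie outside the range (\ref{eq:domain}).

\begin{table}[h]
\caption{Consequences of Eq.~(\ref{eq:qke}) for the benchmarks of Table~\ref{tab:cases}, for any mixing with $\vartheta^2\le1/4$. The lower bounds hold over the whole range of $s_{14}^2$. The two upper limits follow from $\Delta N\le0.107$. A star marks the scenarios allowed in \cite{GPP} for $\Sigma<0.16\ev$.}
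\label{tab:status}
\begin{tabular}{|c||c|c|c|}
\hline
Spectrum & Case I & Case II & Case III\\ \hline\hline
SNO-NO & $\Delta N>0.11\ (\star)$ & $s_{14}^2<2\times10^{-3}\ (\star)$ & $\Delta N>0.49\ (\star)$\\ \hline
SNO-IO & $\Delta N>0.11\ (\star)$ & $s_{14}^2<2\times10^{-3}\ (\star)$ & $\Delta N>0.49$\\ \hline
SIO-NO & $\Delta N>0.29\ (\star)$ & $\Delta N>0.29$ & $\Delta N>0.49$\\ \hline
SIO-IO & $\Delta N>0.17\ (\star)$ & $\Delta N>0.29$ & $\Delta N>0.49$\\ \hline
\end{tabular}
\end{table}

We draw the following conclusions.
\begin{itemize}
\item Ten scenarios exceed both the limit $0.107$ and the value $0.066$ assumed in \cite{GPP}. Only the SNO spectra of Case II can survive, in the lower part of their mixing range.
\item In Case III, Eq.~(\ref{eq:Sigma}) gives $\Sigma>0.55\ev$ for every spectrum. This exceeds even the looser limit of $0.52\ev$ used in \cite{GPP}, and agrees with the known tension at the eV scale \cite{Mirizzi,Hagstotz}.
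\item In every benchmark where $\nu_4$ is the lightest state, $n_4>0.999$.
\item For any mixing, Eq.~(\ref{eq:Sigma}) and $\Sigma\le0.16\ev$ require $|\ms|<6.4\times10^{-3}\ev^2$ in SIO-NO and $|\ms|<7.7\times10^{-3}\ev^2$ in SIO-IO.
\end{itemize}

\subsubsection{Range of validity}\label{sec:valid}

The relaxation term refills the active states at the total collision rate, whereas only annihilation changes their number. For $\delta\lesssim10^{-3}\ev^2$, Eq.~(\ref{eq:qke}) therefore overestimates $\Delta N$ \cite{DV,HHTW}. In that range the numerical limits are results of this approximation, and we regard Case I as disfavored rather than excluded. Slow refilling also leaves a $\nu_e$ deficit, which raises the helium yield. For $\nu_e$--$\nu_s$ mixing, this was found to strengthen the nucleosynthesis bound overall \cite{DV}.

The lower bounds on $n_4$ are less sensitive to refilling. Write $\Gamma=G_F^2pT^4C$, and replace the collision term by $\Gamma^<-\frac12\{\Gamma,\rho\}$ with any gain term $\Gamma^<\ge(1-\sigma)f_0\Gamma$, where $0\le\sigma\le1$. Let $\rho_0$ solve Eq.~(\ref{eq:qke}). Then $\rho-(1-\sigma)\rho_0$ obeys the same damped equation with a nonnegative source and nonnegative initial value, so it stays nonnegative. Every lower bound on $n_4$ thus survives with a factor $1-\sigma$.

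We have also set the lepton asymmetry to zero, as in the main analyses of \cite{DV,Mirizzi,Barbieri}. Resonant oscillations with very weak mixing can amplify a small asymmetry \cite{FTV}. This could modify Eq.~(\ref{eq:main2}) and is not treated here.

\subsection{Bound from tritium $\beta$ decay}

From here on we assume Eq.~(\ref{eq:qke}) and the conditions (\ref{eq:domain}). Let $\hat m_\beta^2=\sum_{i\le3}w_im_i^2$ be the three-flavor value for the same active masses. Then
\begin{equation}
m_\beta^2=\hat m_\beta^2+s_{14}^2\,(m_4^2-\hat m_\beta^2).
\end{equation}

\begin{itemize}
\item \textbf{SNO-NO.} Since $\ms/|m_i^2-m_4^2|\le1+(m_i^2-m_1^2)/\delta$, we have
\begin{equation}
\left(\frac{\ms}{\Delta_e}\right)^2\le w_1+w_2\left(1+\frac{\msol}\delta\right)^2+w_3\left(1+\frac{\matm}\delta\right)^2\le16.6 .
\end{equation}
Equation~(\ref{eq:main1}) then gives
\begin{equation}
s_{14}^2\sqrt{\ms}\le0.51\mev ,
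\label{eq:induced}
\end{equation}
which improves to $0.26\mev$ for $\ms\ge0.1\ev^2$. Hence $s_{14}^2\ms\le3.7\times10^{-4}\ev^2$ over the whole range. With $\hat m_\beta^2=m_1^2+7.7\times10^{-5}\ev^2$, we obtain
\begin{equation}
m_\beta^2\le m_1^2+(22\mev)^2 .
\label{eq:mbNO}
\end{equation}
At $m_1=0$ this is below the reach of \textit{Project 8}. For comparison, Case III gave $36:114\mev$ in \cite{GPP}.

\item \textbf{SIO-NO.} Equation~(\ref{eq:main2}) gives $s_{14}^2\le2.2\times10^{-4}$. Since $m_4<\hat m_\beta$, we have $0.9998\,\hat m_\beta\le m_\beta\le\hat m_\beta$.

\item \textbf{SNO-IO and SIO-IO.} If $m_4>m_2$, then $m_4^2-m_2^2=\delta$. In all cases, therefore, $m_\beta^2\le m_2^2+s_{14}^2\delta\le m_2^2+3.6\times10^{-4}\ev^2$. Together with $m_\beta^2\ge0.975\,\hat m_\beta^2$, this gives
\begin{equation}
48\mev\le m_\beta\le1.07\,m_2 .
\label{eq:mbIO}
\end{equation}
\end{itemize}

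\subsection{Bound from neutrinoless double beta decay}

For Majorana neutrinos with arbitrary phases $\alpha_i$,
\begin{equation}
\mbb=\left|c_{14}^2\hat m+s_{14}^2m_4e^{i\alpha_4}\right|\ge c_{14}^2|\hat m|-s_{14}^2m_4,\qquad
\hat m=\sum_{i\le3}w_im_ie^{i\alpha_i}.
\end{equation}
The triangle inequality gives $|\hat m|\ge|w_1m_1-w_2m_2|-w_3m_3$.

\begin{itemize}
\item \textbf{SNO-NO.} Using $m_4\le m_1+\sqrt{\ms}$ and Eq.~(\ref{eq:induced}),
\begin{equation}
\mbb\ge0.975\left(|w_1m_1-w_2m_2|-w_3m_3\right)-0.025\,m_1-0.51\mev .
\label{eq:mbbNO}
\end{equation}
At $m_1=0$ this gives $\mbb\ge0.9\mev$, so the complete cancellation found at small $m_1$ in \cite{GPP} cannot occur. A vanishing $\mbb$ requires $1.3\mev<m_1<8\mev$, close to the three-flavor interval $2.2:6.3\mev$.

\item \textbf{SIO-NO.} Here $m_1\ge10\mev$. The ratios $m_2/m_1$ and $m_3/m_1$ fall as $m_1$ grows, so $|\hat m|\ge0.178\,m_1$. With $s_{14}^2\le2.2\times10^{-4}$ and $m_4<m_1$,
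\begin{equation}
\mbb\ge0.177\,m_1\ge1.7\mev .
\end{equation}
This spectrum has no cancellation region.

\item \textbf{SNO-IO and SIO-IO.} Now $m_1\ge0.985\,m_2$ and $m_4\le m_2+\sqrt\delta$. Equation~(\ref{eq:main1}) gives $s_{14}^2m_4\le0.025\,m_2+0.25\mev$, and therefore
\begin{equation}
\mbb\ge0.340\,m_2-0.022\,m_3-0.25\mev\ge16.7\mev .
\label{eq:mbbIO}
\end{equation}
The last step uses $0.340\,m_2-0.022\,m_3\ge\sqrt{(0.340^2-0.022^2)\matm}$. The three-flavor minimum is $18.7\mev$, while the benchmarks of \cite{GPP} reach about $10\mev$. The target for experiments testing IO thus moves down by at most about $2\mev$.
\end{itemize}

\subsection{Correlations}

Combining these results gives relations among the observables that contain no sterile parameter.

\begin{itemize}
\item For both IO spectra, Eqs.~(\ref{eq:mbIO}) and (\ref{eq:mbbIO}) give
\begin{equation}
0.29\,m_\beta\le\mbb\le m_\beta ,
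\end{equation}
where the upper bound is the usual Cauchy--Schwarz inequality.

\item Suppose \textit{Project 8} finds $m_\beta\ge40\mev$. In SNO-NO, Eq.~(\ref{eq:mbNO}) requires $m_1>33\mev$. Then Eq.~(\ref{eq:Sigma}) gives $\Sigma>0.099\ev$, and Eq.~(\ref{eq:mbbNO}) gives $\mbb>9\mev$. In SIO-NO one needs $m_1>39\mev$, which gives $\mbb>13\mev$. Together with Eq.~(\ref{eq:mbbIO}), this shows that in all four spectra
\begin{equation}
m_\beta\ge40\mev\quad\Longrightarrow\quad\mbb>9\mev .
\label{eq:corr}
\end{equation}
When the abundance is fixed independently of the mixing, such a value of $m_\beta$ is compatible with $\mbb=0$ \cite{GPP}.

\item For $m_4\gg m_{1,2,3}$ and weak mixing, the leading form of Theorem 1 is $s_{14}^2m_4\lesssim m_{\rm nr}L$. For $\Delta N\le0.107$, the sterile term in $\mbb$ is then at most about $1.7\mev\times\Delta N$, whatever the value of $m_4$. The common scaling of the induced mass and the thermalization rate was noticed in \cite{SZ}. Theorem 1 extends it to all spectra and to finite mixing.
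\end{itemize}

\section{Summary and Discussion}

The mixing that lets a sterile neutrino affect $m_\beta$ and $\mbb$ also produces it in the early universe. We have turned this connection into inequalities for the four-flavor kinetic equation (\ref{eq:qke}).

\begin{itemize}
\item Theorem 1 bounds the mixing in terms of $\Delta N$ for all four spectra. For a mostly sterile $\nu_4$, no choice of the other angles or of the CP phases evades Eq.~(\ref{eq:main1}).
\item Theorem 2 shows that the Landau--Zener abundance is a lower bound at any mixing and any collision rate when $\nu_4$ is the lightest state. It leads to the much stronger limit (\ref{eq:main2}).
\item At most two of the twelve scenarios of \cite{GPP} satisfy $\Delta N\le0.107$. Throughout the range (\ref{eq:domain}), $\mbb\ge16.7\mev$ for IO, $\mbb\ge0.9\mev$ for NO with $m_1=0$, and Eq.~(\ref{eq:corr}) holds.
\end{itemize}

The numbers refer to best-fit oscillation parameters and inherit the approximations of Eq.~(\ref{eq:qke}), especially for $\delta\lesssim10^{-3}\ev^2$. Solutions with full collision terms remain more accurate at the points where they have been computed. When $\nu_4$ lies between two active states, Theorem 1 applies but does not capture the resonant enhancement, so a stronger bound may hold. Low reheating \cite{Barbieri}, a large lepton asymmetry or new neutrino interactions can suppress production and lie outside our assumptions. A clear laboratory violation of the relations above by a sterile neutrino in this mass range would point to such physics.

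\appendix

\section{Proof of the lemma}\label{app:lemma}

By Eq.~(\ref{eq:dN}), $g_\mu\int_0^{m_*}\|P_a\psi\|^2dx\le m_*\Delta N$. Hence there is a point $x_0\in(0,m_*]$ with $\|P_a\psi(x_0)\|^2\le q$. Since $\|\psi\|^2\ge1-\Delta N$ everywhere,
\begin{equation}
|\psi_4(x_0)|\ge\sqrt{(1-\vartheta^2)(1-\Delta N-q)}-\vartheta\sqrt q .
\label{eq:A1}
\end{equation}

We follow this amplitude down to $x=0$. Each eigenvalue of $A-x^2B$ lies at most $b_ex^2$ below the corresponding eigenvalue of $A$, and never above it. The eigenvalue that starts at zero is thus separated from the others by at least $\delta-b_ex^2$. Let $v(x)$ be its unit eigenvector, with $v(0)=\ket4$ and $v^\dagger v'=0$. As $0\le B\le b_e$, we have $\|(1-vv^\dagger)Bv\|\le b_e/2$. Differentiating the eigenvalue equation gives
\begin{equation}
\|v'\|\le\frac{b_ex}{\delta-b_ex^2},\qquad\int_0^{m_*}\|v'\|\,dx\le\omega .
\end{equation}
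So $\|v-\ket4\|\le\omega$ and $\|P_av\|\le\vartheta+\omega$ for $x\le m_*$.

Put $c=v^\dagger\psi$. In Eq.~(\ref{eq:psi}), the Hermitian part $A-x^2B$ changes only the phase of $c$. Therefore
\begin{equation}
\big|\,|c|'\big|\le\|v'\|+\frac{|v^\dagger C\psi|}{2m_*}\le\|v'\|+\frac{(\vartheta+\omega)\sqrt{g_e}}{2m_*}\sqrt{\psi^\dagger C\psi}.
\end{equation}
By the Cauchy--Schwarz inequality and Eq.~(\ref{eq:dN}), the integral of the right side over $(0,x_0)$ is at most $\omega+\frac12(\vartheta+\omega)\sqrt{g_e\Delta N}$. Finally, $|c(0)|=\sqrt{1-n_4}$ and $|c(x_0)|\ge|\psi_4(x_0)|-\omega$. Combining these with Eq.~(\ref{eq:A1}) proves Eq.~(\ref{eq:lemma}). \hfill$\square$

\section{Evaluation of the limits}\label{app:numbers}

By monotonicity, upper limits on $L$ and $\vartheta$ may be inserted in $\Phi$ and on the right side of Eq.~(\ref{eq:T1}). The same is true of $\Delta N$, $\vartheta$ and $\omega$ in Eq.~(\ref{eq:lemma}). We have $\sqrt\lambda=1.196$.

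\medskip\noindent\textit{Equation (\ref{eq:main1}).} The limit $\Delta N\le0.107$ gives $m_{\rm nr}L\le0.185\mev$, so we take $\epsilon^2=0.185\mev/\sqrt\Delta$. For $\Delta\ge10^{-4}\ev^2$ we have $\sqrt\lambda\,\epsilon\le0.163$, and the last two terms of Eq.~(\ref{eq:T1}) add up to less than $0.005\,\epsilon$. The second part of Theorem 1 becomes
\begin{equation}
\vartheta\le0.163\,\frac{\sqrt{1+\vartheta^2/8}+0.005}{\cos^2(\arcsin\vartheta+9.4^\circ)} .
\end{equation}
Starting from $\vartheta\le1/\sqrt2$, repeated substitution gives $\vartheta\le0.50$, $0.28$, $0.21$ and $0.19$. Then $\cos^2\Phi\ge0.879$, and the first part with $\Delta=\Delta_e$ gives $s_{14}\le1.146\,\epsilon$. Hence $s_{14}^2\sqrt{\Delta_e}\le0.243\mev$.

\medskip\noindent\textit{Equation (\ref{eq:main2}).} For $\delta\ge10^{-4}\ev^2$ we have $\omega\le0.0107$. With $\vartheta\le0.19$, the lemma gives $\sqrt{1-n_4}\ge0.728$, and Theorem 2 gives $I\le0.64$. Since $I\ge0.529\,\vartheta^2\sqrt\delta/m_{\rm res}$, it follows that $\vartheta\le0.027$. A second use of the lemma gives $\sqrt{1-n_4}\ge0.832$. Thus $I\le0.37$, which implies Eq.~(\ref{eq:main2}).

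\medskip\noindent\textit{Table~\ref{tab:status}.} Here $\vartheta\le1/2$.
\begin{itemize}
\item \textit{Case I, except SIO-NO.} With $c_{14}^2\le0.9$, Eq.~(\ref{eq:defs}) gives $\Delta_e\ge4.66\times10^{-5}\ev^2$ for SNO and $\Delta_e\ge1.19\times10^{-4}\ev^2$ for SIO-IO. Take these values for $\Delta$. If $\epsilon\le0.171$, the left side of Eq.~(\ref{eq:T1}) is at least $0.1757$ and the right side is at most $0.1746$. So $\epsilon>0.171$, which gives $L>0.122$ for SNO and $L>0.195$ for SIO-IO.

\item \textit{Case I with SIO-NO, and Case II with SIO.} The smallest exponent occurs for SIO-IO in Case II, where $\delta=7.58\times10^{-3}\ev^2$ and $I>7.5$. Thus $\sqrt{1-n_4}<0.024$. If $\Delta N\le0.29$, the lemma gives $\sqrt{1-n_4}\ge0.036$, a contradiction.

\item \textit{Case II with SNO.} Here $\delta\ge7.48\times10^{-3}\ev^2$ and $\Delta_e\ge9.89\times10^{-3}\ev^2$. For $\Delta N\le0.107$, one more substitution starting from $\vartheta\le0.19$ gives $\vartheta\le0.064$. Then $\Phi\le6.9^\circ$ and $s_{14}^2<2\times10^{-3}$.

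\item \textit{Case III.} Take $\Delta=1.297\ev^2\le\delta$ and suppose $L\le0.68$. Then $\epsilon\le0.03124$, and the second part of Theorem 1 gives $\vartheta\le0.053$. So $\Phi\le5.2^\circ$ and $s_{14}^2<9.95\times10^{-4}$, below the benchmark range. Hence $L>0.68$ and $\Delta N>0.49$.
\end{itemize}

\end{document}
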